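# Below the Amitsur–Levitzki bound: identity testing in free group algebras with small matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arvind, Chatterjee, Datta and Mukhopadhyay showed that a nonzero element of degree $d$ in the free group algebra is nonzero on some invertible $2d\times 2d$ matrices. We prove the optimal bound $\lfloor d/2\rfloor+1$, and show that it holds even when $d$ counts syllables instead of letters. We then go below this bound for all efficiently computable elements. Dimension $O(d^{1-\delta})$, for a constant $\delta>0$, suffices for formulas and branching programs of size polynomial in $d$. Dimension $O(d^{1-c/\log\log S})$ suffices for circuits of size $S\ge d$. Depth, sparsity and homogeneity are unrestricted. To our knowledge these sublinear bounds are new even for ordinary noncommutative polynomials.

## 1. Introduction

Throughout, $F$ is an infinite field of any characteristic, and logarithms have base 2. Let $G$ be the free group on $x_1,\dots,x_n$. An element of $F[G]$ is a finite sum $f=\sum_w f(w)\,w$ over reduced words. Its *degree* is the largest length of a word in its support, and its *sparsity* is the size of its support.

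A reduced word has a unique form $x_{i_1}^{m_1}\cdots x_{i_\sigma}^{m_\sigma}$ with all $m_p\ne0$ and $i_p\ne i_{p+1}$. These factors are its *syllables*. The *syllable length* of $f$ is the largest number of syllables of a word in its support. It is at most the degree and can be far smaller.

For $f\neq0$, put
$$\kappa(f)=\min\{k:\ f(X_1,\dots,X_n)\ne0\text{ for some }X_i\in GL_k(F)\}.$$
Adding identity blocks shows that $f$ is then nonzero in every larger dimension. Thus $\kappa(f)$ is the matrix size that a black-box identity test needs.

A *branching program* is a directed acyclic graph with a source and a sink. Its edges have labels $c$, $cx_i$ or $cx_i^{-1}$ with $c\in F$. It computes the sum, over source–sink paths, of the ordered products of the labels. Its size is the number of vertices plus the number of edges. A formula converts to a branching program of linear size.

A *circuit* has inputs $x_i^{\pm1}$ and constants, and sum and product gates of fan-in two. Its size is the number of gates.

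### Previous results

Arvind, Chatterjee, Datta and Mukhopadhyay [ACDM] proved that $\kappa(f)\le 2d$ for degree $d$. They also proved $\kappa(f)=O(\log s)$ for sparsity $s$; their construction gives $4\lfloor\log s\rfloor+4$. They state both theorems in characteristic zero and give adaptations to positive characteristic.

More is known for polynomials without inverses.

- Dimension $\lfloor d/2\rfloor+1$ suffices and is optimal, by Amitsur and Levitzki [AL]. The test of Bogdanov and Wee [BW] rests on this.
- Dimension $\lfloor\log s\rfloor+1$ suffices, by Arvind, Joglekar, Mukhopadhyay and Raja [AJMR].
- For *homogeneous constant-depth* circuits, dimension polylogarithmic in the size suffices, by Lakhani and Saxena [LS].

For rational formulas, Derksen and Makam [DM] obtain dimension linear in the size. The recent deterministic hitting points for formulas [OAI] and branching programs [Lu] have dimension quadratic in the size. We know of no earlier $o(d)$ bound for general formulas of size polynomial in $d$, even without inverses.

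### New results

**Theorem 1 (the optimal general bound).** If $f\in F[G]$ is nonzero and has syllable length $\sigma$, then
$$\kappa(f)\le\lfloor\sigma/2\rfloor+1,$$
and upper triangular matrices suffice. In particular, $\kappa(f)\le\lfloor d/2\rfloor+1$ for degree $d$. The first bound is optimal for every $n\geq2$, and the second for every $n\ge d$.

**Theorem 2 (formulas and branching programs).** Let $A\ge1$ and $d\ge2$. If a nonzero $f\in F[G]$ has degree at most $d$ and a branching program of size at most $d^A$, then
$$\kappa(f)\le 9\,d^{\,1-1/(45+10\log A)}.$$

**Theorem 3 (circuits).** There are absolute constants $C,c>0$ with the following property. If a nonzero $f\in F[G]$ has degree at most $d$ and a circuit of size at most $S$, where $S\ge d\ge4$, then
$$\kappa(f)\le C\,d^{\,1-c/\log\log S}.$$
The degrees of intermediate gates are unrestricted.

**Theorem 4 (sparse elements).** If $f\ne0$ has sparsity $s$, then $\kappa(f)\le2\lfloor\log s\rfloor+2$.

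Bogdanov and Wee conjectured that identities of $k\times k$ matrices need branching programs of size exponential in $k$. We obtain lower bounds for all identities of nearly linear degree.

**Corollary 5.** Let $f_k\neq0$ vanish on all tuples from $GL_k(F)$.

1. If $\deg f_k\le k^{1+o(1)}$, then $f_k$ needs branching programs of size $k^{\omega(1)}$.
2. If $\deg f_k=O(k)$, then $f_k$ needs circuits of size $2^{k^{\Omega(1)}}$.

We do not prove the full conjecture, which would give logarithmic dimension in Theorem 2.

The upper bounds in Theorems 1 and 2 are proved from scratch. Theorem 3 uses a recent circuit lower bound of Raz, stated in Section 5. Theorem 4 uses [AJMR].

### The idea behind the sublinear bounds

As in [AJMR, ACDM], we view a matrix tuple as a weighted automaton. We try to use one block of states to read two different parts of a word, which halves the cost of those parts.

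Such sharing can make the polynomial vanish. We show that this cannot happen often. For branching programs, each failure halves a Hankel rank. For circuits, many failures produce a polynomial that is hard for circuits. Repeating the saving at many scales gives the theorems. The halving step is in the spirit of rank concentration [ASS].

## 2. Proof of Theorem 1

The construction adapts the classical staircase argument of [AL]. The case $\sigma=0$ is trivial. Otherwise fix a word
$$w=x_{i_1}^{m_1}\cdots x_{i_\sigma}^{m_\sigma}$$
with $\sigma$ syllables and $f(w)\ne0$, and put $k=\lfloor\sigma/2\rfloor+1$.

Give position $p$ the *level* $\ell(p)=\lfloor p/2\rfloor+1$. The positions at successive levels are $\{1\},\{2,3\},\{4,5\},\dots$. Distinct positions with the same generator have distinct levels.

Let $U_i$ be the $k\times k$ upper bidiagonal matrix with unit diagonal and
$$(U_i)_{j,j+1}=[i=i_{2j}]\qquad(1\le j<k),$$
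where brackets denote an indicator. Define a column $v_p=U_{i_p}e_{\ell(p)}$ and a row $\phi_p=e_{\ell(p)}^{T}U_{i_p}^{-1}$. Then $\phi_pv_q$ is the $(\ell(p),\ell(q))$ entry of $U_{i_p}^{-1}U_{i_q}$, so
$$
\phi_pv_q=\begin{cases}
0,&\ell(q)<\ell(p),\\
1,&\ell(q)=\ell(p),\\
[i_q=i_{2j}]-[i_p=i_{2j}],&\ell(p)=j,\ \ell(q)=j+1.
\end{cases}
$$
Adjacent syllables have different generators. Hence
$$\phi_pv_{p+1}=1,\qquad \phi_{2j-1}v_{2j+1}=0.\tag{1}$$

Take commuting indeterminates $\lambda_1,\dots,\lambda_\sigma$. Let $D_i$ be diagonal, with $\lambda_p$ in place $\ell(p)$ whenever $i_p=i$, and with ones elsewhere. Put $X_i=U_iD_iU_i^{-1}$. This matrix is upper triangular, and for every integer $m$,
$$X_i^m=I+\sum_{p:\,i_p=i}(\lambda_p^m-1)\,v_p\phi_p.\tag{2}$$

We compute the coefficient of $\prod_p\lambda_p^{m_p}$ in $f(X)$. Each term of (2) involves at most one indeterminate, and all $m_p$ are nonzero. So a contributing word has exactly $\sigma$ syllables. Moreover, each contribution comes from a permutation $\pi$ such that the $l$-th syllable of that word is $x_{i_{\pi(l)}}^{m_{\pi(l)}}$. The contribution is the coefficient of the word times
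$$v_{\pi(1)}\Big(\prod_{l<\sigma}\phi_{\pi(l)}v_{\pi(l+1)}\Big)\phi_{\pi(\sigma)}.$$

If this is nonzero, the levels $\ell(\pi(l))$ are nondecreasing. Thus $\pi(1)=1$ and $\pi$ preserves each level. If $\pi(2j-1)=2j-1$, then (1) excludes $\pi(2j)=2j+1$. By induction, $\pi$ is the identity.

The coefficient is therefore $f(w)\,v_1\phi_\sigma\neq0$. Since $F$ is infinite, some nonzero values of the $\lambda_p$ give $f(X)\ne0$.

**Optimality.** The standard polynomial of degree $2m$ vanishes on $m\times m$ matrices [AL]. For two generators, consider
$$\sum_{\pi\in\mathrm{Sym}\{0,\dots,m\}}\operatorname{sgn}(\pi)\,x^{\pi(0)}y\,x^{\pi(1)}y\cdots y\,x^{\pi(m)}.$$
This element is nonzero. It has syllable length $2m$, because one exponent in each term is zero. It is an alternating multilinear expression in $1,x,\dots,x^m$. These powers are linearly dependent for an $m\times m$ matrix $x$, so the element vanishes on such matrices. ∎

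## 3. Reduction to homogeneous polynomials

We regard a noncommutative series $g$ over a finite alphabet as a function on words. Its *Hankel rank* $\operatorname{rk}g$ is the rank of the matrix $(g(uv))_{u,v}$. This is the usual complexity measure for weighted automata and branching programs; see [Ni].

For a matrix tuple $X=(X_a)$ and a word $u$, let $X(u)$ be the corresponding product. For a nonzero polynomial $g$, let $\mu(g)$ be the least $k$ such that $g$ is nonzero on some tuple of $k\times k$ matrices. We use three simple facts.

- The polynomial $g$ is nonzero in every dimension at least $\mu(g)$. To see this, add zero blocks.
- If $h$ is a nonzero homogeneous component of $g$, then $\mu(g)\le\mu(h)$. To see this, scale the matrices.
- We have $\mu(g)\le\lfloor \deg g/2\rfloor+1$, by Theorem 1.

**Lemma 6.** Assign nonnegative integer degrees to the rows and columns of a matrix $H$. Give each entry the sum of its row and column degrees. Suppose all entries of degree less than $e$ vanish. Then replacing all entries of degree greater than $e$ by zero does not increase the rank.

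In particular, the lowest homogeneous component of a nonzero series $g$ has Hankel rank at most $\operatorname{rk}g$.

*Proof.* Multiply each entry of degree $j$ by $t^{j-e}$. The entries become polynomials in $t$. For $t\ne0$ this only rescales rows and columns. So every minor that vanishes in $H$ vanishes identically in $t$, and in particular at $t=0$. ∎

**Lemma 7.** Let $f\in F[G]$ be nonzero of degree at most $d$, with $d\geq1$. There is a nonzero homogeneous polynomial $g$ of degree at most $2d$ such that:

1. $\kappa(f)\le\mu(g)$;
2. if $f$ has a branching program of size $S$, then $\operatorname{rk}g\le S$;
3. if $f$ has a circuit of size $S$, then $g$ has an inverse-free circuit of size $O(Sd^2)$.

*Proof.* Let $\hat f$ be the Magnus expansion of $f$: substitute $x_i=1+y_i$ and expand inverses as power series. We first show that $\hat f$ has a nonzero term of degree at most $2d$.

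Put $b_j(x)=(x-1)^jx^{-\lfloor j/2\rfloor}$. The elements $b_0,\dots,b_{2m}$ lie in the span of $x^{-m},\dots,x^m$. They have distinct orders of vanishing at $1$, so they form a basis of that span. Hence $x^{\pm m}-1$ lies in the span of $b_1,\dots,b_{2m}$.

A reduced word $\prod_l x_{i_l}^{m_l}$ differs from $\prod_l(x_{i_l}^{m_l}-1)$ by a combination of shorter words. By induction on length, $f$ is a linear combination of distinct products
$$b_{j_1}(x_{i_1})\cdots b_{j_r}(x_{i_r}),\qquad j_l\ge1,\quad i_l\ne i_{l+1},\quad \sum_l j_l\le2d.$$
Such a product expands as $y_{i_1}^{j_1}\cdots y_{i_r}^{j_r}$ plus terms of higher degree. These lowest monomials are distinct, so those of least degree survive in $\hat f$. Let $g$ be the lowest homogeneous component of $\hat f$, and let $e\le 2d$ be its degree.

(1) If $g(Y)\ne0$, then $f(I+tY)=t^eg(Y)+O(t^{e+1})$ is a nonzero matrix of rational functions in $t$. For all but finitely many $t\in F$, the matrices $I+tY_i$ are invertible and this value is nonzero.

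(2) Define $\partial_i$ by $(\partial_ih)(w)=h(y_iw)$. The rows of the Hankel matrix of $h$ are its iterated images under these operators. We have
$$\partial_i(hh')=(\partial_ih)h'+h_0\,\partial_ih',$$
where $h_0$ is the constant term of $h$.

Let $f_v$ be the series computed from vertex $v$ to the sink. Let $V$ be spanned by all $f_v$, together with $\ell f_v$ for each edge with label $\ell$ and head $v$. Then $\dim V\le S$. For every label $\ell$, the series $\partial_i\ell$ is a scalar multiple of $1$ or of $\ell$. Induction backwards from the sink now shows that $\partial_iV\subseteq V$. So $\operatorname{rk}\hat f\le S$, and Lemma 6 gives $\operatorname{rk}g\le S$.

(3) At each gate, compute the homogeneous components of the expansion up to degree $2d$. ∎

## 4. Branching programs

For an integer $N\geq1$ and a real $W>0$, define
$$K(N,W)=\max\{\mu(g):\ g\ne0\text{ homogeneous},\ \deg g<N,\ \operatorname{rk}g\le W\}.$$
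Set $K(N,W)=0$ when $W<1$. For $W\ge1$ we have $1\le K(N,W)\le N$.

**Lemma 8 (share a block or halve the rank).** For all $N,L\ge1$ and $W>0$,
$$K(N+2L,W)\le\max\big\{K(N,W)+K(L,W),\ \ K(N,W/2)+2K(L,W)\big\}.$$

*Proof.* Let $g\neq 0$ be homogeneous, with $\deg g<N+2L$ and $\operatorname{rk}g\le W$. Put $k=K(L,W)$. If $\deg g\le1$, then $\mu(g)=1\le k$. So assume $\deg g\ge2$.

A *datum* $\omega$ consists of the following objects of size $k$:

- a tuple $X$ of square matrices;
- a row $\phi$ and a column $\psi$;
- a column $c_a$ and a row $r_a$ for each letter $a$.

The data form an affine space. A datum defines two series, both zero on the empty word:
$$\lambda_\omega(ua)=\phi X(u)c_a,\qquad \rho_\omega(bv)=r_bX(v)\psi.$$
Here $a,b$ are letters. For two data, define a polynomial by
$$g_{\omega,\omega'}(w)=\sum_{u,v}\lambda_\omega(u)\,g(uwv)\,\rho_{\omega'}(v).$$
Its Hankel matrix is obtained from that of $g$ by taking linear combinations of rows and of columns. Hence its rank is at most $W$.

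**Step 1: the cost of reading the two ends.** Whenever the polynomial on the right is nonzero, we claim that
$$\mu(g)\le k+\mu(g_{\omega,\omega}),\qquad \mu(g)\le2k+\mu(g_{\omega,\omega'}).\tag{3}$$

For the first inequality, take a tuple $Z$ of dimension $\mu(g_{\omega,\omega})$, a row $\xi$ and a column $\eta$ with $\xi\, g_{\omega,\omega}(Z)\,\eta\ne0$. Put
$$M_a=\begin{pmatrix}X_a&t\,c_a\xi\\ \eta\, r_a&Z_a\end{pmatrix}.$$
Consider the coefficient of $t$ in $(\phi,0)\,g(M)\binom{\psi}{0}$. It collects the walks that leave the first block once and return once. So it equals
$$\sum_{u,a,w,b,v}g(uawbv)\,\big(\phi X(u)c_a\big)\big(\xi Z(w)\eta\big)\big(r_bX(v)\psi\big)=\xi\,g_{\omega,\omega}(Z)\,\eta\neq0.$$
Thus $g(M)\ne0$ for some $t\in F$.

For the second inequality, apply the same argument to a datum of size $2k$ with matrices $X\oplus X'$. Take $\phi,c_a$ from $\omega$ in the first summand, and $r_a,\psi$ from $\omega'$ in the second.

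**Step 2: some $g_{\omega,\omega'}$ contains a word of length less than $N$.** Write a word in the support of $g$ as $u_0aw_0bv_0$, with $|u_0|,|v_0|<L$ and $|w_0|<N$.

The polynomial $u\mapsto g(uaw_0bv_0)$ is nonzero and homogeneous of degree $|u_0|$. Its Hankel rank is at most $W$. By the definition of $k$, there are $X,\phi,c$ of size $k$ such that
$$h(v)=\sum_{|u|=|u_0|}\big(\phi X(u)c\big)\,g(uaw_0bv)$$
satisfies $h(v_0)\ne0$.

The polynomial $h$ is homogeneous of degree $|v_0|$ and has Hankel rank at most $W$. So there are $X',r,\psi$ of size $k$ with $r\,h(X')\,\psi\ne0$.

Let $\omega$ use $zX$, $\phi$ and $c_a=c$, where $z$ is a scalar. Let $\omega'$ use $X'$, $\psi$ and $r_b=r$. Set all other vectors to zero. Then $g_{\omega,\omega'}(w_0)$ is a polynomial in $z$ whose coefficient of $z^{|u_0|}$ is $r\,h(X')\,\psi$. It is therefore nonzero for some $z$.

**Step 3: the dichotomy.** Let $e$ be the least length of a word occurring in any $g_{\omega,\omega'}$, over all pairs of data. By Step 2, $e<N$.

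Suppose first that some $g_{\omega,\omega}$ has a nonzero component of degree $e$. This is its lowest component, so it has rank at most $W$ by Lemma 6. Then (3) gives $\mu(g)\le k+K(N,W)$.

Now suppose that the degree-$e$ component of every $g_{\omega,\omega}$ vanishes. Choose a word $w$ of length $e$ for which $P(\omega,\omega')=g_{\omega,\omega'}(w)$ is a nonzero polynomial in the two data. Since $F$ is infinite, there are $\omega_1,\omega_2$ with
$$P(\omega_1,\omega_2)\,P(\omega_2,\omega_1)\ne0.$$
Let $h_{ij}$ be the degree-$e$ component of $g_{\omega_i,\omega_j}$. Then $h_{11}=h_{22}=0$, while $h_{12}$ and $h_{21}$ are nonzero.

Consider the matrix
$$H_{(i,u),(j,v)}=g_{\omega_i,\omega_j}(uv)=\sum_{u',v'}\lambda_{\omega_i}(u')\,g(u'u\,vv')\,\rho_{\omega_j}(v'),\qquad i,j\in\{1,2\}.$$
It too is obtained from the Hankel matrix of $g$ by combining rows and columns. So its rank is at most $W$. By the minimality of $e$, its entries with $|u|+|v|<e$ vanish.

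Apply Lemma 6. The resulting matrix has zero diagonal blocks, and its off-diagonal blocks are the Hankel matrices of $h_{12}$ and $h_{21}$. Hence
$$\operatorname{rk}h_{12}+\operatorname{rk}h_{21}\le W.$$
One of these two nonzero homogeneous polynomials has rank at most $W/2$. By (3), $\mu(g)\le2k+K(N,W/2)$. ∎

**Proposition 9.** Let $q\ge2$ and $m\geq1$ be integers, and put $\alpha=\log\frac q{q-1}$. Then
$$K(N,W)\le2N\,W^{\alpha}\Big(\frac{m+q}{2m+1}\Big)^{\lfloor\log N/\log(2m+1)\rfloor}.$$

*Proof.* Suppose that $K(L,W)\le BW^\alpha$ for all $W>0$. We claim that
$$K((2j+1)L,W)\le(j+q)\,BW^\alpha\qquad\text{for all }j\ge0,\ W>0.\tag{4}$$
This is clear for $j=0$. For the inductive step use Lemma 8 and $2^{-\alpha}=1-1/q$. The two terms in the maximum are at most $BW^\alpha$ times
$$j+q+1\qquad\text{and}\qquad(1-1/q)(j+q)+2\le j+q+1,$$
respectively. This proves (4).

Let $h=\lfloor\log N/\log(2m+1)\rfloor$ and $L_0=\lceil N/(2m+1)^h\rceil$. Then $L_0\le2N/(2m+1)^h$. Start from $K(L_0,W)\le L_0W^\alpha$ and apply (4) with $j=m$ a total of $h$ times. This gives $K(N,W)\le(m+q)^hL_0W^\alpha$. ∎

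**Proof of Theorem 2.** Put $N=2d+1$. By Lemma 7, $\kappa(f)\le K(N,N^A)$.

Apply Proposition 9 with $q=\lceil100A^2\rceil$ and $m=2q$. Then $\alpha\le2/q$ and $(m+q)/(2m+1)\le3/4$. Put $\Lambda=9+2\log A$. We have
$$\log(2m+1)\le\Lambda\le10A,\qquad A\alpha\le\frac1{50A}\le\frac{0.2}{\Lambda}.$$
Since $\log(4/3)>0.4$, it follows that
$$\kappa(f)\le 2N\cdot N^{0.2/\Lambda}\cdot\tfrac43N^{-0.4/\Lambda}\le3N^{1-1/(5\Lambda)}\le9\,d^{\,1-1/(5\Lambda)}.\qquad∎$$

For a numerical example, take $q=128$ and $m=2047$. Then Proposition 9 gives $\kappa(f)\le12\,S^{0.012}d^{\,0.925}$ for branching programs of any size $S$.

## 5. Circuits

Small circuits can have exponential Hankel rank, so we need a different obstruction. We use the following result.

**Theorem (Raz [Raz], Section 5, with two variables).** Over every field, a noncommutative circuit computing
$$\mathrm{ID}_e=\sum_{b\in\{0,1\}^e}z_{b_1}\cdots z_{b_e}\,z_{b_1}\cdots z_{b_e}$$
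has size $2^{\Omega(e)}$, with an absolute implied constant.

Raz's proof builds on OpenAI's Euclidean pricing theorem. He credits Liu and Sra with independent, earlier exponential lower bounds for noncommutative circuits.

We also use a standard **substitution fact**. Suppose that $g$ has a circuit of size $S$. Let the $M_a$ be $R\times R$ matrices whose entries are scalars or scalar multiples of letters. Then any linear combination of the entries of $g(M)$ has a circuit of size $O(SR^3)$. To see this, perform each gate on matrices.

Let $\mathcal C(N,S)$ be the maximum of $\mu(g)$ over nonzero homogeneous polynomials $g$ of degree less than $N$ that have inverse-free circuits of size at most $S$. For $S\geq1$ we have $1\le\mathcal C(N,S)\le N$.

**Lemma 10.** There is an absolute constant $c_0\ge1$ such that, for positive integers $p,L$, all $S\ge1$ and all $D\ge4pL$,
$$\mathcal C(4pL,S)\le\big(3p+c_0\log(SD)\big)\,\mathcal C(L,SD^{c_0}).$$

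*Proof.* Let $g$ be a polynomial counted on the left. Put $r=4p$ and $k=\mathcal C(L,SD^{c_0})$, so that $k\le L$. If $\deg g<r-1$, then $\mu(g)\le2p$ and we are done. So assume $\deg g\ge r-1$.

For tuples $X_1,\dots,X_r$ and $Y_1,\dots,Y_{r-1}$ of $k\times k$ matrices, define
$$P(X;Y)=\sum g(u_1a_1u_2\cdots a_{r-1}u_r)\;X_1(u_1)Y_1(a_1)X_2(u_2)\cdots Y_{r-1}(a_{r-1})X_r(u_r).$$
The sum is over words $u_i$ and letters $a_i$. This is the corner block of $g$ evaluated on block bidiagonal matrices. We picture a chain of $r$ *slots*, with loops $X_i$ at slot $i$ and an edge $Y_i$ from slot $i$ to slot $i+1$.

**Step 1: $P$ is not identically zero.** Write a word in the support of $g$ as $u_1a_1\cdots a_{r-1}u_r$ with all $|u_i|<L$. For $i=1,\dots,r$ we choose a tuple $X_i$, a row $\phi_i$ and a column $\psi_i$, keeping the following sum nonzero:
$$\sum_{\substack{v_1,\dots,v_i\\ |v_j|=|u_j|}}\ \prod_{j\le i}\big(\phi_jX_j(v_j)\psi_j\big)\ g(v_1a_1\cdots v_i\,a_iu_{i+1}\cdots u_r).\tag{5}$$

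Suppose the first $i-1$ choices are made. In the sum for $i-1$, let $u_i$ vary. This defines a nonzero homogeneous polynomial $h$ of degree less than $L$.

The polynomial $h$ is obtained by evaluating $g$ on a layered automaton with at most $D$ layers and at most $k$ states per layer. Outside the $i$-th factor the automaton has scalar weights, which implement the earlier choices and check the fixed letters. Inside that factor it outputs the letter it reads. By the substitution fact, $h$ has circuit size at most $SD^{c_0}$, provided $c_0$ is large enough. Hence $\mu(h)\le k$, and the $i$-th choice can be made.

Now set $Y_i(a)=[a=a_i]\,\psi_i\phi_{i+1}$ and scale each $X_i$ by an indeterminate $\zeta_i$. The coefficient of $\prod_i\zeta_i^{|u_i|}$ in $\phi_1P\psi_r$ is the sum (5) for $i=r$. So $P\not\equiv0$.

Fix $Y$ and an entry $P_0$ of $P$ that is a nonzero polynomial in the entries of the $X_i$. Its degree is less than $D$.

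**Step 2: most pairs of slots can be given equal values.** For $1\le j\le p$, put
$$\omega_j=(X_{2j-1},X_{2j}),\qquad \omega_j'=(X_{2p+2j},X_{2p+2j-1}).$$
Note the reversed order in $\omega'_j$. Let $J\subseteq\{1,\dots,p\}$ be maximal such that $P_0$ remains nonzero after imposing $\omega_j=\omega_j'$ for all $j\in J$. Put $e=p-|J|$. We claim that
$$e\le c_0\log(SD).\tag{6}$$

Assume $e\geq1$. Fix a point with $P_0\ne0$ at which the equalities for $J$ hold. Keep the variables indexed by $J$ at these values. For this step only, number the other indices $1,\dots,e$ in increasing order.

For each such $j$, restrict both $\omega_j$ and $\omega_j'$ to the line through their two chosen values. Use the same parametrization for both, with parameters $\theta_j$ and $\theta_j'$. We obtain a nonzero polynomial $Q(\theta,\theta')$ of degree less than $D$. By the maximality of $J$, it vanishes whenever some $\theta_j=\theta_j'$. Therefore
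$$Q=\sum_{m\in\mathcal M}Q_m(\theta)\prod_{j=1}^e(\theta_j'-\theta_j)^{m_j},$$
where $\mathcal M\ne\emptyset$, every $Q_m$ is nonzero, and $1\le m_j<D$ for all $m\in\mathcal M$ and all $j$.

There are integer weights $1\le w_j\le\lceil 2eD\rceil$ for which $w\cdot m$ has a unique minimizer $m^*\in\mathcal M$. This is the isolation argument of [KS], which we recall. Choose the weights at random. With the other weights fixed, $\min_m w\cdot m$ is a concave piecewise linear function of $w_j$ with fewer than $D$ breakpoints. Two minimizers differing in coordinate $j$ force $w_j$ to be a breakpoint. So the probability of a tie is less than $1/2$.

Choose $\theta^0$ with $Q_{m^*}(\theta^0)\ne0$. For $b,b'\in\{0,1\}^e$, let $Q_t(b,b')$ be the value of $Q$ at
$$\theta_j=\theta_j^0+t^{w_j}b_j,\qquad \theta_j'=\theta_j^0+t^{w_j}(1-b_j').$$
The coefficient of $t^{w\cdot m^*}$ in $Q_t(b,b')$ is
$$Q_{m^*}(\theta^0)\prod_j(1-b_j-b_j')^{m_j^*}=Q_{m^*}(\theta^0)\,[b=b']\,(-1)^{b\cdot m^*}.$$
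Hence the coefficient of $t^{w\cdot m^*}$ in
$$G_t=\sum_{b,b'}(-1)^{b\cdot m^*}Q_t(b,b')\;z_{b_1}\cdots z_{b_e}\,z_{b_1'}\cdots z_{b_e'}$$
is a nonzero multiple of $\mathrm{ID}_e$.

For each fixed $t\in F$, the polynomial $G_t$ has a small circuit. In the chain, replace each of the $2e$ varying two-slot segments by two parallel copies, one for each value of its bit. Give each copy the loops prescribed by that bit. Multiply its internal edge by $z_0$ or $z_1$ accordingly, and in the first half also by $(-1)^{b_jm_j^*}$. Join all copies of consecutive segments by the original edge matrices.

This automaton has at most $2rk\le2D$ states. The polynomial $G_t$ is a sum of entries of $g$ evaluated on it. So $G_t$ has circuit size $O(SD^3)$.

The degree of $G_t$ in $t$ is $O(D^3)$. Interpolation therefore gives a circuit of size $O(SD^6)$ for $\mathrm{ID}_e$. Raz's theorem gives (6), provided $c_0$ is large enough.

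**Step 3: slots with equal values can share states.** Return to the original numbering and to the point fixed in Step 2. For $j\in J$, each of the pairs of slots
$$\alpha_j=\{2j-1,\ 2p+2j\},\qquad\beta_j=\{2j,\ 2p+2j-1\}$$
carries two equal tuples $X_i$. All these pairs are disjoint.

For a set $E$ of these pairs, glue together the two slots of each pair in $E$. Write $\bar\imath$ for the class of slot $i$. Form block matrices of dimension $(r-|E|)k$ as follows. Put $X_i$ in the diagonal block $\bar\imath$, and add $t_iY_i$ to block $(\bar\imath,\overline{i+1})$, where the $t_i$ are indeterminates. Let $P_E$ be the coefficient of $t_1\cdots t_{r-1}$ in block $(\bar1,\bar r)$ of the value of $g$.

As in Swan's approach to matrix identities [Sw], $P_E$ is a sum over Eulerian trails. For an ordering $\pi=(\pi_1,\dots,\pi_{r-1})$ of the edges, put $\pi_0=0$ and $\pi_r=r$, and define
$$P^\pi=P(X_{\pi_1},\dots,X_{\pi_r};\,Y_{\pi_1},\dots,Y_{\pi_{r-1}}).$$
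Define a permutation $\tau_\pi$ of the slots by
$$\tau_\pi(\pi_l+1)=\pi_{l+1}\qquad(0\le l<r).$$
It sends the slot where the walk arrives to the slot from which it next leaves.

The ordering $\pi$ is a trail from $\bar1$ to $\bar r$ exactly when $\tau_\pi$ is the product of the transpositions in some subset $T_\pi\subseteq E$. Thus $P_E$ is the sum of $P^\pi$ over these orderings. The only ordering with $T_\pi=\emptyset$ is the original one, for which $P^\pi=P$.

No $T_\pi$ contains both $\alpha_j$ and $\beta_j$. Otherwise edge $2j-1$ would be followed by edge $2p+2j-1$, which would in turn be followed by edge $2j-1$.

Let $\mathcal E$ be the family of sets $E$ that contain at least one of $\alpha_j,\beta_j$ for every $j\in J$. Then
$$\sum_{E\in\mathcal E}(-1)^{|E|-|J|}P_E=P.\tag{7}$$
Indeed, the coefficient of $P^\pi$ on the left is a product over $j\in J$. The $j$-th factor is $1+1-1=1$ if $T_\pi$ contains neither $\alpha_j$ nor $\beta_j$. It is $1-1=0$ if $T_\pi$ contains exactly one of them.

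Since $P\ne0$, equation (7) gives some $E\in\mathcal E$ with $P_E\ne0$. Hence
$$\mu(g)\le(r-|E|)k\le(4p-|J|)k=(3p+e)k.$$
Together with (6), this proves the lemma. ∎

**Proof of Theorem 3.** Put $N=2d+1$ and $D=2N$. By Lemma 7, $\kappa(f)\le\mathcal C(N,S_0)$ with $S_0=O(Sd^2)$. Set
$$S^*=S_0D^{c_0\log D},\qquad p=\lceil2c_0\log(S^*D)\rceil,\qquad h=\Big\lfloor\frac{\log N}{\log (4p)}\Big\rfloor,\qquad L_0=\Big\lceil\frac N{(4p)^h}\Big\rceil.$$
Then $N\le(4p)^hL_0\le D$.

Apply Lemma 10 a total of $h$ times. Since $h\le\log D$, all circuit sizes that occur are at most $S^*$. So each application contributes a factor of at most $7p/2$. Therefore
$$\kappa(f)\le(7p/2)^hL_0\le2N(7/8)^h\le3N^{\,1-\log(8/7)/\log(4p)}.$$
Since $S\ge d\ge4$, we have $p=O(\log^2S)$, and hence $\log(4p)=O(\log\log S)$. ∎

## 6. Proof of Theorem 4

Let $d=\deg f$. We may assume $d\geq1$. Treat the $2n$ symbols $a\in\{x_i^{\pm1}\}$ as letters, and choose pairwise nonproportional vectors $v_a\in F^2$.

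Let $E_a$ be the projection onto $Fv_a$ along $Fv_{a^{-1}}$. These matrices have rank one, and $E_aE_b=0$ exactly when $b=a^{-1}$. Hence $E(w)\ne0$ for every reduced word $w$.

For invertible matrices $Z_a$ and $t\ne0$, put
$$M_a=t\,E_a\otimes Z_a+t^{-1}E_{a^{-1}}\otimes (Z_{a^{-1}})^{-1}.$$
Then $M_aM_{a^{-1}}=I$, so this is a valid substitution for $F[G]$. The coefficient of $t^d$ in $f(M)$ is
$$\sum_{|w|=d}f(w)\,E(w)\otimes Z(w).$$

Choose indices $i,j$ such that $g=\sum_{|w|=d}f(w)E(w)_{ij}\,w$ is nonzero. This is an ordinary polynomial in $2n$ letters with at most $s$ terms. By the theorem of [AJMR] quoted in Section 1, $g(Z)\ne0$ for some tuple $Z$ of dimension $\lfloor\log s\rfloor+1$. Invertible tuples are Zariski dense, so we may take all $Z_a$ invertible. Then $f(M)\ne0$ for some $t\neq0$. ∎

## 7. Consequences

**Proof of Corollary 5.** Put $d=\deg f_k$. We have $\kappa(f_k)>k$, so $d\ge2k$ by Theorem 1.

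For (1), suppose that infinitely many $f_k$ have branching programs of size at most $k^A$, with $A\ge1$ fixed. Theorem 2 gives $k<9d^{1-\delta}$ for a fixed $\delta>0$. This contradicts $d\le k^{1+o(1)}$.

For (2), suppose $d\le Bk$. Let $S$ be the larger of $d$ and the circuit size. Theorem 3 gives $d^{\,c/\log\log S}<CB$. Hence $\log\log S=\Omega(\log k)$. For large $k$ this forces $S>d$, so $S$ is the circuit size. ∎

**Black-box tests.** Suppose that $\kappa(f)\le k$ and $\deg f\le d$. For generic $k\times k$ matrices, the matrix
$$\Big(\prod_i\det X_i\Big)^{d+1}f(X)$$
has a nonzero polynomial entry of degree less than $(nk+1)(d+1)$.

Choose the matrix entries independently and uniformly from a set of $2(nk+1)(d+1)$ field elements. By the Schwartz–Zippel lemma, with probability at least $1/2$ all $X_i$ are invertible and $f(X)\ne0$. So each of Theorems 1–4 gives a one-query randomized test in the stated dimension. Over a finite field, apply the theorems over the algebraic closure and sample from a sufficiently large finite extension.
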